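\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Defects of Landau-de Gennes Minimizers with a Magnetic Field and Tangential Anchoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

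\begin{document}
\maketitle

\begin{abstract}
We determine the defects of Landau-de Gennes minimizers around a large particle of arbitrary regular shape, with strong tangential anchoring and a magnetic field. Let $\xi\ll\eta\ll1$ be the nematic and magnetic coherence lengths. Bronsard, Louizos and Stantejsky conjectured that there are no line defects when $\eta|\ln\xi|$ stays away from zero, and left the opposite regime open. We prove in both regimes that the defects lie in well separated balls of radius $O(\xi)$, near the points where the normal is parallel to the field. For almost every orientation of the particle and $\xi=O(\eta^2)$, there is exactly one boojum near each of these points and no other defect. All boojums have the same axially symmetric profile. The proof of this last fact rests on a new monotonicity formula.

\medskip\noindent
\textbf{Keywords:} Landau-de Gennes energy, tangential anchoring, line defects, boojums, monotonicity formula, symmetry of minimizers.
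\end{abstract}

\section{Introduction}

Colloidal particles with tangential anchoring are observed to carry point defects on their surface, called \emph{boojums} \cite{Liu,Tas}. The Landau-de Gennes model also allows line defects, and for normal anchoring in a magnetic field these can be energetically favourable \cite{ABL,ACS1,ACS2}. In this article we find the type, number, location and shape of the defects of minimizers in the tangential case.

We use the setting of Bronsard, Louizos and Stantejsky \cite{BLS}. The particle is bounded by a compact connected $C^{2,1}$ surface $\M$ with outer normal $\nu$, and $\Omega$ is its exterior. Let $\mathcal S_0$ be the space of traceless symmetric $3\times3$ matrices. We write $[n]=n\otimes n-\frac13I$, $\N=\{[n]:n\in\S^2\}$ and $Q_\infty=[e_3]$. The energy is
\[
E_{\xi,\eta}(Q)=\int_\Omega\frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)+\frac1{\eta^2}g(Q)\,dx,
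\]
where
\[
f(Q)=-\frac12|Q|^2-\operatorname{tr}Q^3+\frac34|Q|^4+\frac29,\qquad g(Q)=\sqrt{\frac23}-\frac{Q_{33}}{|Q|},\qquad g(0)=0.
\]
It is minimized over $Q\in Q_\infty+H^1(\Omega;\mathcal S_0)$ with trace in $\{[n]:n\perp\nu\}$. Put
\[
\tau=\sqrt{1-\nu_3^2},\qquad \Cr=\{\omega\in\M:\nu(\omega)=\pm e_3\},\qquad v=\frac{e_3-\nu_3\nu}{\tau}\ \text{ on }\M\setminus\Cr .
\]
Thus $\Cr$ is the critical set of the height $x_3$ on $\M$.

Extending their work on the sphere \cite{BLS0}, the authors of \cite{BLS} show that minimizers $Q_{\xi,\eta}$ exist and that, as $\eta\to0$ and $\xi/\eta\to0$,
\begin{equation}\label{leading}
\eta\,(\text{energy density of }Q_{\xi,\eta})\,dx\ \rightharpoonup\ \sqrt[4]{24}\,(1-\tau)\,\mathcal H^2|_\M ,
\end{equation}
with convergence of the total mass (Theorems 1.2, 1.3 and Corollary 3.2 there). If $\eta|\ln\xi|\to\beta\in(0,\infty]$, they deduce that line defects tend to zero in the flat norm. This leaves room for lines of any length $o(1)$. In \cite[Section 5]{BLS} they conjecture that there are no line defects in that regime, and they leave open the regime $\eta|\ln\xi|\to0$, where lines are invisible in \eqref{leading}.

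Our first result covers both regimes. For $\delta>0$ the \emph{defect set} is
\[
\Z_\delta=\{x\in\Omega:\dist(Q_{\xi,\eta}(x),\N)\ge\delta\}.
\]
Let $\la=(2/3)^{1/4}\eta$ and $V(n)=e_3-n_3n$. The one-dimensional optimal profile of \cite{ABL} is the solution $\gamma_b:[0,\infty)\to\S^2$ of $\gamma'=V(\gamma)$, $\gamma(0)=b$. Convergence near $\M$ is always understood up to the boundary, after flattening it.

\begin{theorem}[Absence of Line Defects]\label{thm:lines}
For every $\delta>0$ there is $C=C(\M,\delta)$ such that, if $\eta$ and $\xi/\eta$ are small enough, every minimizer satisfies
\[
\Z_\delta\subset\bigcup_jB(x_j,C\xi),\qquad |x_i-x_j|\ge\frac\eta C\ \ (i\ne j),\qquad \dist(x_j,\M)\le C\eta
\]
for finitely many points $x_j$. As $\eta,\xi/\eta\to0$ we have $\max_j\dist(x_j,\Cr)\to0$. Moreover, if points $\omega_{\xi,\eta}\in\M$ converge to $\omega\notin\Cr$, then
\[
Q_{\xi,\eta}(\omega_{\xi,\eta}+\la x)\to[\gamma_{v(\omega)}(x\cdot\nu(\omega))]\quad\text{strongly in }H^1_{\rm loc}.
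\]
\end{theorem}

So no connected component of the defect set is longer than a multiple of $\xi$, which is the width of a disclination core. In particular $Q_{\xi,\eta}$ has a continuous oriented director outside the balls.

To describe the defects we write $x=(y,z)\in\R^3_+=\R^2\times(0,\infty)$ and $y=re^{i\theta}$. In Section~\ref{sec:profile} we construct a map
\[
n^*=(\sin\varphi(r,z)\,e^{i\theta},\ \cos\varphi(r,z)).
\]
It is horizontal on $\{z=0\}$, tends to $e_3$ as $z\to\infty$, and is smooth except at the origin, where it behaves like $x/|x|$. The group $O(2)$ acts on the first two components of $n^*$.

\begin{theorem}[Number, Location and Shape of the Boojums]\label{thm:count}
Assume that the Gauss curvature $K$ does not vanish on $\Cr$, so that $\Cr=\{\omega_1,\dots,\omega_N\}$. Let $\delta>0$ and let $\eta\to0$ with $\xi=O(\eta^2)$. Then for small $\eta$ there are points $a_1,\dots,a_N\in\M$ with
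\[
|a_j-\omega_j|\le C\eta^{2/3},\qquad \Z_\delta\subset\bigcup_{j=1}^NB(a_j,C\xi).
\]
Along subsequences, $Q_{\xi,\eta}(a_j+\la\,\cdot)\to[R_jn^*]$ strongly in $H^1_{\rm loc}$, where $R_j\in O(2)$ and $\det R_j=\operatorname{sgn}K(\omega_j)$. Here $y$ is the horizontal variable and $z$ is the distance to the surface.
\end{theorem}

By Sard's theorem the assumption on $K$ holds for almost every orientation of the particle. The condition $\xi=O(\eta^2)$ contains the whole regime of the conjecture. A sphere therefore has exactly two boojums. A torus whose axis is orthogonal to the field, the orientation found optimal in \cite{BLS}, has exactly four, with winding numbers $+1,-1,-1,+1$.

The exact count depends on a uniqueness theorem for the limit problem. For $n=(u,n_3):\R^3_+\to\S^2$ let $e(n)=|\nabla n|^2+|u|^2$. A \emph{local minimizer} minimizes $\int e(n)$ under compactly supported perturbations that keep the boundary values on a given great circle.

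\begin{theorem}[Uniqueness of the Boojum]\label{thm:unique}
Let $n$ be a local minimizer with $n_3=0$ on $\{z=0\}$. Assume that, for some $C$ and $H$,
\begin{equation}\label{decay}
\int_{B_1(x)\cap\R^3_+}e(n)\le C(1+z)^{-10},\qquad n_3\ge\frac12\ \text{ for }z\ge H,
\end{equation}
\begin{equation}\label{growth}
\int_{\R^3_+}|\partial_zn-V(n)|^2<\infty,\qquad\int_{\{r<R\}}|\nabla_yn|^2\le2\pi\ln R+C\quad(R\ge1).
\end{equation}
If $n$ is singular at the origin, then $n=Rn^*$ for some $R\in O(2)$.
\end{theorem}

Two questions remain open. We do not count the defects when $\eta^2\ll\xi\ll\eta$, where only Theorem~\ref{thm:lines} applies. We also say nothing about the inside of the balls of radius $C\xi$, where simulations indicate that a boojum core can split \cite{Tas}.

The closest earlier results on line defects are due to Canevari \cite{Can}. He proves local energy bounds when the energy is a small multiple of the logarithm of the core size. Here the energy of the boundary layer can be far larger than that threshold. We prove instead a quadratic decay estimate for the \emph{excess} over the one-dimensional profile. It uses grid constructions in the manner of \cite{Luc,Can}, and the isoperimetric inequality in the manner of \cite{CC}. For tangentially anchored harmonic maps without a field, regularity is proved in \cite{BCS,TY}, and Tai and Yu \cite{TY} classify the boundary tangent maps. We use their classification.

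Theorem~\ref{thm:unique} is an analogue of Mironescu's theorem on the planar Ginzburg-Landau vortex \cite{Mir}, see also \cite{MP}. From there we borrow the idea of a Pohozaev identity for the quotient by the symmetric solution. For maps into a sphere, the dilation field has to be replaced by a field $X$ tangent to the level sets of $n^*_3$. The identity has a sign if $X$ is a monotone vector field, and we prove that it is. The count also uses the ball construction of Jerrard and Sandier \cite{Jer,San}.

\paragraph{Organization of the paper.}
In Section~\ref{sec:bounds} we bound the energy at the scale $\eta$, and in Section~\ref{sec:lines} we prove Theorem~\ref{thm:lines}. In Section~\ref{sec:profile} we construct $n^*$ and show that $X$ is monotone. Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique} and Theorem~\ref{thm:count} in Section~\ref{sec:count}.

\section{Local Energy Bounds}\label{sec:bounds}

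From now on $Q(x)=Q_{\xi,\eta}(\la x)$, defined on $\Omega_\la=\Omega/\la$, and $d(x)$ is the distance to $\M_\la=\M/\la$. The set $\Z_\delta$ is rescaled in the same way. Put $\e=\xi/\la$, $L=|\ln\e|$ and $G=\sqrt{2/3}\,g$. Then $Q$ minimizes
\[
F(Q)=E(Q)+\int G(Q),\qquad E(Q)=\int\frac12|\nabla Q|^2+\frac1{\e^2}f(Q),
\]
and $F([n])=\int e(n)$. We use the same letters for integrals over surfaces and curves, with tangential derivatives. The parameters $\la$ and $\e$ are small, and constants do not depend on them.

Radial truncation shows that $|Q|\le\sqrt{2/3}$. All tensors below satisfy this bound, so $f$ is comparable to $\dist^2(\cdot,\N)$ and
\[
G\le C|Q-Q_\infty|^2\le C(f+G).
\]
We fix $\delta_0>0$ such that the nearest point projection $\Pi$ onto $\N$ is smooth within distance $2\delta_0$ of $\N$.

Near $\omega\in\M_\la$ we use coordinates $(y,z)$, with $z=d(x)$ and $y$ the projection onto $T_\omega\M_\la$ of the nearest boundary point. Choose rotations $O(y,z)$ such that $O(y,0)$ maps $\nu(\omega)$ to $\nu(y)$, $O=I$ for $z\ge1$, and $|O-I|+|\nabla O|\le C\la(1+|y|)$. On $\{z=0\}$ the flattened map $\tilde Q=O^TQO$ takes values in the fixed circle $\Gamma=\{[n]:n\perp\nu(\omega)\}$. Let $K_R=(-R,R)^2\times(0,R)$. For $Q$ and for competitors, flattening changes the energy by at most
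\begin{equation}\label{flat}
C\la R\,(F+R^2)\ \text{ on }K_R,\ 1\le R\le c/\la,\qquad Cs\,(F+s)\ \text{ on }B_s^+,\ s\le1 .
\end{equation}
The one-dimensional energy of $\gamma_v$ is $e_0=2(1-\tau)$. If $\tau=0$, then $v$ denotes any unit tangent vector.

\begin{lemma}\label{lem:1d}
For $\vartheta>0$ there is $H$ such that, for small $\e$ and any normal, every $U:[0,H]\to\mathcal S_0$ with $U(0)\in\Gamma$ has $F(U)\ge e_0-\vartheta$.
\end{lemma}

\begin{proof}
A sequence with $\e\to0$ and $F\le2$ has a uniform limit $[n]$ with $|n_3(0)|\le\tau$ and $\max n_3^2\ge1-2/H$. Since $e(n)\ge2|n_3'|$, its energy is at least $e_0-4/H$.
\end{proof}

A \emph{grid of mesh $s$} is a surface $\Sigma$ cut into rectangles with sides in $[s/2,s]$. Here $\Sigma$ is either the boundary of a box, or the five upper faces of a box standing on $\{z=0\}$. Let $\Sigma^1$ be the union of the edges that are not contained in $\{z=0\}$.

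Consider maps $U:\Sigma\to\mathcal S_0$ and $\bar n:\Sigma\to\S^2$, of class $H^1$ on $\Sigma$ and on $\Sigma^1$, with $U,[\bar n]\in\Gamma$ on $\partial\Sigma$. At each vertex $a$ choose $n_a\in\S^2$ so that $[n_a]$ is a point of $\N$ nearest to $U(a)$. An edge $ab$ on which $\dist(U,\N)\le\delta_0$ is \emph{frustrated} if the continuous lifting of $\Pi U$ that starts at $n_a$ ends at $-n_b$. Set
\[
\mathsf B=E(U;\Sigma)+sE(U;\Sigma^1)+E([\bar n];\Sigma)+sE([\bar n];\Sigma^1)+\sum_a|n_a-\bar n(a)|^2 .
\]

\begin{lemma}\label{lem:glue}
Let $4\e\le s\le1$. There is a map $W$ on $\Sigma\times[0,s]$ that joins $U$ to $[\bar n]$, has values in $\Gamma$ on $\partial\Sigma\times[0,s]$, and satisfies the following.
\begin{itemize}
\item[(a)] In general, $E(W)\le Cs\,\mathsf B\ln(s/\e)$.
\item[(b)] If $\dist(U,\N)\le\delta_0$ on $\Sigma^1$ and $k$ edges are frustrated, then $E(W)\le Cs(\mathsf B+k\ln(s/\e))$.
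\item[(c)] If $U=[n]$ with $n$ of class $H^1$ and $n_a=n(a)$, then $W=[w]$, where $w$ joins $n$ to $\bar n$ and $\int|\nabla w|^2\le Cs\,\mathsf B$.
\end{itemize}
\end{lemma}

\begin{proof}
It is enough to define $W$ on the squares $ab\times[0,s]$, for $ab\subset\Sigma^1$. We then extend $0$-homogeneously into each cube from its centre, which multiplies the energy by at most $Cs$. In cubes with a face in $\{z=0\}$ we extend from the centre of that face instead. The sides of this face are mapped into $\Gamma$, and hence so is the face.

Join $n_a$ to $\bar n(a)$ by a shortest arc, orthogonal to $\nu(\omega)$ if $a\in\partial\Sigma$. We use one standard fact: an $H^1$ loop $\sigma$ in $\S^2$ on the boundary of a square of side $s$ has an $\S^2$-valued extension of energy at most $Cs\int|\sigma'|^2$ (project the harmonic extension as in \cite{HKL}). This proves (c).

For (b), interpolate linearly from $U$ to $\Pi U$ on $ab\times[0,s/2]$, at cost $CsE(U;ab)$. On the boundary of the remaining rectangle, $\Pi U$, $[\bar n]$ and the two arcs form a loop in $\N$. If $ab$ is not frustrated, the loop lifts to a closed loop in $\S^2$ and we extend as above. If it is frustrated, we place in the middle a standard half-degree vortex with core radius $\e$, at cost $C\ln(s/\e)$. We cut the surrounding annulus along a segment on which $W$ is taken constant. The boundary values of the cut annulus lift to a closed loop, and we extend again.

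For (a), go linearly from $U(a)$ to $[n_a]$ on $\{a\}\times[0,\e]$, and then follow the arc. The first part costs at most $CE(U;ab)$, because $\dist^2(U(a),\N)\le C\e E(U;ab)$. Extend $0$-homogeneously into the square up to distance $\e$ from its centre. In the remaining disc, interpolate linearly to the value $[n_a]$.
\end{proof}

By the Poincar\'e inequality in the last variable,
\begin{equation}\label{Gterm}
\int G(W)\le CE(W)+Cs\int_\Sigma|[\bar n]-Q_\infty|^2 .
\end{equation}
We also need the Jerrard-Sandier bound for $Q$-tensors \cite[Section 2]{Can}. Suppose that $\dist(U,\N)\le\delta_0$ on the boundary of a face $\Sigma'$ of a grid of mesh $1$, and that $\Pi U$ is not contractible there. We call such a face \emph{nontrivial}. Then, for small $\e$,
\begin{equation}\label{JS}
E(U;\Sigma')+E(U;\partial\Sigma')\ge c_1L .
\end{equation}

\begin{proposition}\label{prop:bound}
For all $x\in\Omega_\la$ we have $F(Q;B_1(x)\cap\Omega_\la)\le C(1+\min\{d(x),1/\la\})^{-10}$.
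\end{proposition}

\begin{proof}
Fix a small $\mu>0$, and take $H\ge2$ from Lemma~\ref{lem:1d} with $\vartheta=\mu^2$. The constants $C$ in the first part of the proof do not depend on $\mu$. We claim that there is $R_0$ such that, at every $\omega\in\M_\la$ and for all $R=2^{-j}\mu^2/\la\ge R_0$,
\begin{equation}\label{excess}
F(\tilde Q;K_R)\le4R^2(e_0+\mu).
\end{equation}
By Lemma~\ref{lem:1d}, this implies
\begin{equation}\label{upperpart}
F(\tilde Q;K_R\cap\{z>H\})\le8\mu R^2 .
\end{equation}
For $j=0$, \eqref{excess} follows from \eqref{leading} and \eqref{flat}, since $\tau$ is Lipschitz. Assume now that it holds for some $R\ge R_0$.

\step{Choice of a grid} Average over translations of the unit lattice, and then over concentric lattice boxes. This gives a box $P$ with $K_{R/2}\subset P\subset K_R$ whose surface $\Sigma$ is a grid of mesh $1$ and satisfies, for $U=\tilde Q|_\Sigma$,
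\[
F(U;\Sigma)+F(U;\Sigma^1)\le CR,\qquad b\le C\mu R .
\]
Here $b$ is the contribution to the left-hand sum of the faces and edges in $\{z\ge H\}$.

Let $\bar n=\gamma_v(z)$. We place the map $W$ of Lemma~\ref{lem:glue} in the shell $\{(1-t/R)x:x\in\Sigma,\ 0\le t\le1\}$, and a dilated copy of $[\bar n]$ inside. By \eqref{Gterm}, this competitor has energy at most $e_0|P_0|+CE(W)+CR$, where $P_0$ is the base of $P$. We show that the $n_a$ can be chosen so that
\begin{equation}\label{cost}
E(W)\le C(b^2+HR+R^{3/2}).
\end{equation}

\step{Choice of the orientations} On each edge, $\sup|U-Q_\infty|^2$ is bounded by a constant times the energy $F$ of the edge. If $R\ge L^2$, we take $n_a\cdot\bar n(a)\ge0$. Then $\mathsf B\le CR$, and (a) gives \eqref{cost}.

Let $R<L^2$. An edge on which $U$ leaves the $\delta_0$-neighbourhood of $\N$ has energy at least $c/\e$, so there is no such edge. In $\{z\ge H\}$, at most $Cb$ edges contain a point where the director of $\Pi U$ is horizontal. We choose a lattice height $h\in[H,2H]$ and orient the vertices in $\{z\ge h\}$ in one of two ways.
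\begin{itemize}
\item If $b\ge c_1L$, take $n_a\cdot e_3\ge0$. At most $Cb$ edges are frustrated, and we choose $h$ so that at most $Cb/H$ of them lie at height $h$. Also $\sum|n_a-e_3|^2\le Cb$.
\item If $b<c_1L$, no face in $\{z\ge H\}$ is nontrivial, by \eqref{JS}. So $\Pi U$ has a continuous lifting on $\Sigma^1\cap\{z\ge h\}$. We use it, with the sign for which at least half of the vertices have $n_a\cdot e_3\ge0$. No edge is frustrated. At most $Cb$ edges join this set of vertices to its complement. By the isoperimetric inequality on the grid, the complement has at most $Cb^2$ elements. Hence $\sum|n_a-e_3|^2\le C(b+b^2)$.
\end{itemize}
Below height $h$, transport the orientation continuously down the vertical edges. A horizontal edge there can be frustrated only if the edge above it at height $h$ is frustrated, or if its column contains a nontrivial face. By \eqref{JS} there are at most $CR/L$ nontrivial faces. Thus the total number $k$ of frustrated edges satisfies $kL\le C(b^2+HR)$ in both cases. There are at most $CHR$ vertices below height $h$, so $\mathsf B\le C(b^2+HR)$. Now (b) gives \eqref{cost}.

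\step{Decay of the excess} If $R_0$ is large, minimality, \eqref{flat} and \eqref{cost} give $F(\tilde Q;P)\le e_0|P_0|+C\mu^2R^2$. We subtract the lower bound of Lemma~\ref{lem:1d} on the vertical lines of $P$ that miss $K_{R/2}$, and obtain
\[
F(\tilde Q;K_{R/2})\le R^2(e_0+C\mu^2).
\]
For small $\mu$ this is \eqref{excess} for $R/2$. The claim follows, and with it the proposition for bounded $d(x)$.

\step{Interior cubes} Let $K'_R\subset\Omega_\la$ be a cube of side $2R$ centred at $x$. Repeat the construction with a closed grid and $\bar n=e_3$, orienting all vertices by the rules used above for $\{z\ge h\}$. Now $b\le CF(Q;K'_R)/R$ is the full energy of the grid, and the competitor costs at most $C(b^2+b\sqrt R)$. Hence
\[
F(Q;K'_{R/2})\le C\big(R^{-2}F(Q;K'_R)+R^{-1/2}\big)F(Q;K'_R).
\]
So there are universal $\mu_0,R_0'$ such that $F(Q;K'_{R/2})\le2^{-12}F(Q;K'_R)$ whenever $R\ge R_0'$ and $F(Q;K'_R)\le\mu_0R^2$. The last condition is then inherited by $R/2$. It holds at the start, with $R$ comparable to $\min\{d(x),1/\la\}$, when $d(x)$ is large. Indeed, use \eqref{upperpart} with $\mu\ll\mu_0$ if $d(x)\le\mu^2/(8\la)$, and \eqref{leading} otherwise. Iteration gives the result.
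\end{proof}

\section{Absence of Line Defects}\label{sec:lines}

Compare $Q$ with its $0$-homogeneous extension from a sphere or hemisphere. This respects the boundary condition. Since $G$ is bounded, \eqref{flat} gives $E(B_s)\le(1+Cs)\,s\frac d{ds}E(B_s)+Cs^2$ for $s\le1$. Therefore
\begin{equation}\label{mono}
s\mapsto e^{Cs}s^{-1}E(B_s)+C's\quad\text{is nondecreasing},
\end{equation}
both for interior balls and for flattened half balls.

\begin{lemma}\label{lem:clear}
\begin{itemize}
\item[(i)] $E(Q;B_s(x)\cap\Omega_\la)\le Cs$ for $s\le1$.
\item[(ii)] For $\delta>0$ there is $\vartheta>0$ such that $E(Q;B_s(x)\cap\Omega_\la)\ge\vartheta s$ whenever $x\in\Z_\delta$ and $\e\le s\le\vartheta$.
\item[(iii)] There is $H$ such that $|Q(x)-Q_\infty|\le C\min\{d(x),1/\la\}^{-2}$ whenever $d(x)\ge H$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:bound} and \eqref{mono}.

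If the inequality in (ii) fails at one scale $s$, then by \eqref{mono} the scaled energy is at most $C\vartheta$ on all smaller balls around $x$. Let $s'=\frac14\min\{d(x),\e\}$. The mean of $\dist^2(Q,\N)$ over $B_{s'}(x)$ is at most $C\vartheta$. This follows from the potential term if $d(x)\ge\e/16$. Otherwise it follows from the Poincar\'e inequality, since the trace lies in $\N$. The potential is bounded by $C\e^{-2}$, so comparison with harmonic functions gives $|Q(x')-Q(x)|\le C(|x'-x|/s')^{1/2}$ on that ball. For small $\vartheta$ we get $\dist(Q(x),\N)<\delta$.

If $d(x)$ is large, then $Q$ is close to $\N$ on $B_1(x)$, by (ii) and Proposition~\ref{prop:bound}. There $G$ is smooth, and the Bochner inequality of \cite{MZ} takes the form $-\Delta\tilde e\le C(\tilde e^2+\tilde e)$ for $\tilde e=\frac12|\nabla Q|^2+\e^{-2}f(Q)+|Q-Q_\infty|^2$. The small energy argument of \cite{MZ}, with \eqref{mono}, gives $|\nabla Q|\le C$ on $B_{1/2}(x)$. Interpolation with the $L^2$ bound of Proposition~\ref{prop:bound} proves (iii).
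\end{proof}

\begin{lemma}\label{lem:compact}
Let $\la_k,\e_k\to0$, and let $s_k=1$, or $s_k\to0$ with $s_k/\e_k\to\infty$. Let $x_k\in\M_{\la_k}$, or $d(x_k)/s_k\to\infty$. A subsequence of $Q(x_k+s_k\,\cdot)$ converges strongly in $H^1_{\rm loc}$ to a map $[n]$ on $\R^3_+$ or $\R^3$, and the term containing $f$ tends to zero in $L^1_{\rm loc}$. The map $n$ is a local minimizer of $\int e(n)$ if $s_k=1$, and of the Dirichlet energy if $s_k\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clear}(i) there is a weak limit $[n]$, with $n\in H^1_{\rm loc}$ by \cite{BZ}. A further rotation tending to $I$ makes $\Gamma$ independent of $k$. Let $\hat n$ be a competitor for $n$, and fix a small $s$. By Fubini's theorem and Fatou's lemma, there is a box $P$, containing $\{\hat n\ne n\}$ and contained in a fixed compact set, whose surface is a grid of mesh $s$ with two properties along a subsequence. First, the energies in $\mathsf B$, for the rescaled maps and $\bar n=n$, are bounded independently of $s$ and $k$. Second, the rescaled maps converge uniformly on $\Sigma^1$.

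Choose $n_a$ close to $n(a)$. Then no edge is frustrated. By Lemma~\ref{lem:glue}(b), the upper limit of the energies in $P$ is at most the energy of $\hat n$ plus $Cs$. Together with lower semicontinuity this proves minimality. With $\hat n=n$ it proves convergence of the energies.
\end{proof}

By Lemma~\ref{lem:glue}(c), the same compactness holds for translations and blow-ups of local minimizers, and these also satisfy \eqref{mono}. We use two known facts about them.
\begin{itemize}
\item[(R)] If $s^{-1}\int_{B_s(x)}|\nabla n|^2$ is small for some small $s$, then $n$ is H\"older continuous near $x$, up to the boundary and with uniform bounds \cite{SU,HL,DS}. The bounded potential is a lower order term. So the \emph{singular points} are those where the density $\lim_{s\to0}s^{-1}\int_{B_s(x)}|\nabla n|^2$ is positive.
\item[(T)] A nonconstant $0$-homogeneous local minimizer of the Dirichlet energy has the form $Rx/|x|$ with $R\in O(3)$. This is proved in \cite{BCL} for $\R^3$. For the half-space with boundary values on a great circle it is the classification of half bubbles behind \cite[Theorem 1.1(4)]{TY}. Hence the density is $8\pi$ at interior singular points and $4\pi$ at boundary ones.
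\end{itemize}
By Lemma~\ref{lem:clear}(ii), in any of the limits of Lemma~\ref{lem:compact}, \emph{points of $\Z_\delta$ can only accumulate at singular points}. Limits with $s_k=1$ and $x_k\in\M_{\la_k}$ satisfy \eqref{decay}, after a choice of sign.

Next we consider a vertical line on which $n\to e_3$ and $n(0)\perp\nu$. Since $|V(n)|=|u|$ and $n'\cdot V(n)=n_3'$,
\begin{equation}\label{bogo}
\int_0^\infty|n'|^2+|u|^2=e_0+\fx,\qquad\fx:=\int_0^\infty|n'-V(n)|^2\,dz+\tau|n(0)-v|^2 ,
\end{equation}
where $\tau|n(0)-v|^2=2(\tau-n_3(0))$.

\begin{lemma}\label{lem:stab}
Let $n:[0,T)\to\S^2$, $T\le\infty$, satisfy $n_3\ge\frac12$ on $[H,T)$. Let $b\in\S^2$ with $b_3\ge0$, and put $\Xi=\|n'-V(n)\|_{L^2}$. Then
\[
\|n-\gamma_b\|_{H^1}\le C(|n(0)-b|+\Xi),\qquad\|n_3-\gamma_{b,3}\|_{L^1}\le C(|n_3(0)-b_3|+\Xi+\Xi^2).
\]
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_b$. We have
\[
(V(n)-V(\gamma))\cdot(n-\gamma)=-\tfrac12(n_3+\gamma_3)|n-\gamma|^2,\qquad V_3(n)-V_3(\gamma)=-(n_3+\gamma_3)(n_3-\gamma_3).
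\]
The factor $n_3+\gamma_3$ is at least $-1$ everywhere and at least $\frac12$ for $z\ge H$. Gronwall's lemma gives the first bound. With $b=e_3$ it gives $\|u\|_{L^2}\le C(1+\Xi)$. The second bound follows in the same way, because $|n_3'-V_3(n)|\le|u||n'-V(n)|$.
\end{proof}

\begin{proposition}\label{prop:tilted}
Let $\nu\neq\pm e_3$. A local minimizer with $n\perp\nu$ on $\{z=0\}$ that satisfies \eqref{decay} equals $\gamma_v(z)$.
\end{proposition}

\begin{proof}
Let $Y(R)$ be the squared $H^1$ norm of $n-\gamma_v$ on $(-R,R)^2\times(0,\infty)$. By Lemma~\ref{lem:stab}, $Y(R)$ is comparable to the excess $\int|\nabla_yn|^2+\int\fx$ of this set. For any competitor, the excess is at most a constant times the corresponding squared norm.

Let $O(z)$ be the rotation about $v\times e_3$ that maps $v$ to $\gamma_v(z)$, so $O(0)=I$. Choose by averaging a grid of mesh $1$ on a box of half-width $R$ and height about $T$. Use Lemma~\ref{lem:glue}(c) to join $O^{-1}n$ to the constant $v$ across a unit shell, extend by $v$ inside, and multiply by $O(z)$. By the Poincar\'e inequality across the shell, the excess of this competitor is at most $C(Y(R+2)-Y(R-2))+o(1)$ as $T\to\infty$. By minimality and \eqref{bogo},
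\[
Y(R-2)\le C\big(Y(R+2)-Y(R-2)\big).
\]
So $Y$ vanishes or grows exponentially. Since $Y(R)\le CR^2$ by \eqref{decay}, it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
By Lemma~\ref{lem:clear}(iii), $d\le C$ on $\Z_\delta$. We claim that no sequence of points $x_k,x_k'\in\Z_\delta$ satisfies
\begin{equation}\label{gap}
\e_k\ll d(x_k)\ll1\qquad\text{or}\qquad\e_k\ll|x_k-x_k'|\ll1 .
\end{equation}
Suppose first that $d(x_k)\to0$, and blow up at the nearest boundary point. By (T), the limit at scale $1$ has density at most $4\pi$ at the origin. By \eqref{mono}, every limit $n$ at a scale $\e_k\ll s_k\ll1$ then satisfies $\int_{B_R^+}|\nabla n|^2\le4\pi R$ for all $R$. Reflect $n$ across the boundary plane and across the great circle. We get a stationary harmonic map on $\R^3$ with energy at most $8\pi R$ in $B_R$, and with density $8\pi$ at each singular point. By the monotonicity formula it is $0$-homogeneous about each singular point, so it has at most one.

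Taking $s_k=d(x_k)$ now excludes the first alternative in \eqref{gap}, because an interior singular point reflects to a second one. Taking $s_k=|x_k-x_k'|$ then excludes the second. If $d(x_k)\ge c>0$, we argue in the same way in $\R^3$, without reflection.

Hence there is $C$ such that, for small $\la$ and $\e$, the numbers $d(x)$ and $|x-x'|$ with $x,x'\in\Z_\delta$ never lie between $C\e$ and $1/C$. A maximal $1/C$-separated subset of $\Z_\delta$ provides the points $x_j$. Finally, Lemma~\ref{lem:compact} and Proposition~\ref{prop:tilted} give the convergence at $\omega\notin\Cr$. The limit has no singular point, so the $x_j$ cannot accumulate at such an $\omega$.
\end{proof}

\section{The Boojum Profile}\label{sec:profile}

In this section $\rho=|x|$, $\Delta$ is the Laplacian of $\R^3$, and $\Delta_2=\partial_r^2+\partial_z^2$. Let $\varpi=1+r^{-2}$. The equation for $n^*$ is
\begin{equation}\label{phi}
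\Delta\varphi=\varpi\sin\varphi\cos\varphi,\qquad\varphi(r,0)=\pi/2 .
\end{equation}
Write $\varphi=2\arctan e^{-\zeta}$, $\sigma=\sin\varphi=\sech\zeta$ and $h=\cos\varphi=\tanh\zeta$. Then \eqref{phi} becomes $\Delta\zeta=h(|\nabla\zeta|^2-\varpi)$ with $\zeta(r,0)=0$, and we extend $\zeta$ oddly in $z$. The map $x/|x|$ corresponds to the harmonic function $\zeta_0=\operatorname{arsinh}(z/r)$. Define
\[
X=(p,q)=r(\zeta_z,-\zeta_r),\qquad m=\zeta_z=p/r,\qquad\kappa=1+r^2-|X|^2 .
\]
Then $X\cdot\nabla\zeta=0$ and
\begin{equation}\label{CR}
p_r+q_z=m,\qquad q_r-p_z=h\kappa/r,\qquad\nabla h=\sigma^2(-q,p)/r .
\end{equation}
Let $S$ be the symmetric part of the $2\times2$ matrix $DX$. Its trace is $m$.

\begin{proposition}\label{prop:X}
Equation \eqref{phi} has a solution such that $n^*$ is smooth on $\overline{\R^3_+}\setminus\{0\}$ and, for $z\ge0$,
\begin{equation}\label{barrier}
\max\{z,\zeta_0\}\le\zeta\le z+\min\{\zeta_0,2z/r^2\}.
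\end{equation}
It satisfies $m\ge1$, $q\ge0$ and $|X-(r,0)|\le1$. As $\rho\to\infty$, $p-r\to0$ and $DX\to\operatorname{diag}(1,0)$. The matrix $S$ is positive semidefinite everywhere and positive definite almost everywhere.
\end{proposition}

\begin{proof}
\step{Existence} The functions $z$ and $\zeta_0$ are subsolutions of the equation for $\zeta$, and $z+\zeta_0$ is a supersolution. The function $z+2z/r^2$ is a supersolution for $r\ge2$. Indeed $h\ge z/(1+z)$, and $8(1+z)/r^2\le3+16z^2/r^4$ there. For $r\le2$ the minimum in \eqref{barrier} equals $\zeta_0$. So the two sides of \eqref{barrier} are ordered barriers. The monotone iteration
\[
(\varpi-\Delta)\varphi^{k+1}=\varpi(\varphi^k-\sin\varphi^k\cos\varphi^k),
\]
started from the upper barrier for $\varphi$, preserves monotonicity in $z$. It gives a solution with \eqref{barrier} and $\varphi_z\le0$.

Regard $\Phi=\varphi/r$ as a function on $\R^4\times(0,\infty)$, radial in the first four variables. It is positive, bounded by $C/\rho$, and solves a semilinear equation with smooth coefficients. So it is smooth away from the origin. The strong maximum principle gives $m>0$, also on the axis and on $\{z=0\}$. Harnack's inequality for $\Phi$ gives $m\le C$ for $\rho\ge1$, and it bounds $\nabla\zeta$ and its derivatives for $r\ge1$. Elliptic estimates and \eqref{barrier} give the following.
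\begin{itemize}
\item On the axis, $X=(0,1)$ and $DX=\operatorname{diag}(m,0)$.
\item As $s\to0$, $\Phi$ rescales smoothly to the corresponding function for $x/|x|$. In particular $X(s\,\cdot)\to(r,z)/\rho$ in $C^1$ away from the origin.
\item As $r\to\infty$ with $z$ bounded, $\nabla(\zeta-z)=O(r^{-2})$. So $q\to0$ and $m\to1$.
\end{itemize}

\step{The bounds $0<q<m$ for $z>0$} Let $\mu=\max\{1,\sup_{0\le\zeta\le1}q/m\}$ and $\Theta=r\varphi_r+\mu\varphi_z=\sigma(q-\mu m)$. Differentiating \eqref{phi} gives
\[
\Delta\Theta-\frac{2(r\Theta_r-\mu\Theta_z)}{r^2+\mu^2}-\varpi\cos2\varphi\;\Theta=\frac{(\mu^2-1)\sin2\varphi}{r^2+\mu^2}\ge0 .
\]
On $\{\zeta>1\}$ we have $\cos2\varphi\ge c>0$. There $\Theta$ grows at most linearly, and it is nonpositive on $\{\zeta=1\}$, on the axis and near the origin. By the Phragm\'en-Lindel\"of principle, $\Theta\le0$ everywhere. In $\{0\le\zeta\le1\}$ the ratio $q/m$ vanishes on $\{z=0\}$ and tends to $0$ at the origin and at infinity. If $\mu>1$, then $\Theta$ would therefore have an interior zero, which contradicts the equation. So $\mu=1$, and $q<m$ by the strong maximum principle.

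Similarly, let $\mu=\max\{0,\sup_{0\le\zeta\le1}(-q/p)\}$ and $\Theta=-\varphi_r+\mu\varphi_z$. Then
\[
\Delta\Theta-(\varpi\cos2\varphi+r^{-2})\Theta\ge r^{-3}\sin2\varphi>0 .
\]
The same argument gives $\mu=0$ and $q>0$. Hopf's lemma gives $q_z>0$ on $\{z=0\}$.

\step{Behaviour at infinity} Translate by points with $r\to\infty$. Since $q$ is bounded, any limit of $\nabla\zeta$ has the form $(0,m(z))$, with $m\ge0$ bounded and $m'=h(m^2-1)$. This forces $m=1$. Differentiating the equation for $\zeta$ in $r$, we see that any limit of $q$ is a bounded entire solution of $\Delta_2q=2h(z)q_z$, with $h=\tanh z$ or $h=1$.

Such a solution is constant. Indeed, $q_r$ is a bounded solution too. If $\sup|q_r|>0$, a further limit of translates attains this supremum. By the strong maximum principle it is then linear in $r$, contradicting boundedness. So $q_r=0$, and $q_z$ is a multiple of $\exp(2\int h)$, hence zero.

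Thus $\nabla q\to0$ as $r\to\infty$, uniformly in $z$. By \eqref{CR},
\[
\partial_z(p-r)=h(m+1)(p-r)+o(1).
\]
For fixed $r$, $p-r$ is bounded in $z$. Integrating from $z=\infty$ gives $p-r\to0$. Then $p_z\to0$ and $p_r=m-q_z\to1$.

If instead $r$ stays bounded and $z\to\infty$, normalized translates of $\Phi$ converge to a positive solution of $\Delta\Phi=\Phi$ on $\R^5$. Such a solution has the form $\int_{\S^4}e^{x\cdot\omega}\,d\mu(\omega)$ for a positive measure $\mu$ \cite{CL}. Since $q$ is bounded, it grows polynomially in $r$, so $\mu$ charges only the two poles. Since $\Phi_z\le0$, the limit is $e^{-z}$. Hence $X-(r,1)\to0$ in $C^1$ and $m\to1$.

This proves the statements at infinity. It also shows that $\limsup q\le\lim m=1$ there.

\step{The bound $\kappa\le0$} We use a $P$-function in the spirit of \cite{PP},
\[
P=\sin^2\varphi-\Psi=\frac{\sigma^2\kappa}{1+r^2},\qquad\Psi=\frac{|\nabla\varphi|^2}\varpi .
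\]
It is even in $z$, and its upper limit is nonpositive on the axis, at the origin and at infinity. Write $\nabla\varphi/|\nabla\varphi|=t=(\cos\chi,\sin\chi)$. In the plane, with $\div$ the planar divergence, we have the identity
\[
(\chi_z,-\chi_r)=\frac{\Delta_2\varphi}{|\nabla\varphi|}\,t-\nabla\ln|\nabla\varphi|,
\]
and the left side is divergence free. Inserting \eqref{phi} gives
\[
\div\frac{\nabla P}\Psi=(\ln\varpi)''+2\div\frac{t\cos\chi}r .
\]
At a critical point of $P$, the identity reads $(\chi_z,-\chi_r)=-r^{-1}t\cos\chi+(r(1+r^2))^{-1}(1,0)$. Therefore, at such a point,
\[
\frac{\Delta_2P}\Psi=\frac4{1+r^2}\Big(\frac1{1+r^2}-\cos^2\chi\Big)=\frac{4r^2(m^2-q^2)}{(1+r^2)^2|X|^2}>0 .
\]
So $P$ has no positive maximum, and $\kappa\le0$.

\step{The bound $|X-(r,0)|\le1$} Put $Y=p_0+iq$ with $p_0=p-r$, and $\varrho=|Y|$. Put also $N=p_0+ih\kappa$ and $\mathcal D=r(\partial_r+i\partial_z)$. Then $\kappa=1-\varrho^2-2rp_0$, and \eqref{CR} says that $\mathcal D\overline Y=\overline N$ and $\mathcal Dh=i\sigma^2(Y+r)$. At a critical point of $\varrho>0$ we have $\mathcal DY=-Y\overline N/\overline Y$. Hence $\mathcal Dp_0=-iq\overline N/\overline Y$ and
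\[
\mathcal DN=(1-2ihr)\mathcal Dp_0-\sigma^2\kappa(Y+r)-2ihrp_0 .
\]
Since $r^2\Delta_2\ln\varrho=\operatorname{Re}\big(\mathcal D(N/Y)-N/Y\big)$, we obtain at such a point
\[
\varrho^2r^2\Delta_2\ln\varrho=h^2\kappa^2+2hq(\varrho^2-1)-\tfrac12\sigma^2\kappa(\varrho^2+1-\kappa).
\]
If $\varrho>1$, this is positive. For $z\ne0$ we use $hq>0$. For $z=0$ we have $p>r+1$, so $\kappa<0$. The upper limit of $\varrho$ is at most $1$ on the axis, at the origin and at infinity. Therefore $\varrho\le1$.

With $w=\sqrt{1-q^2}$, the last two steps give
\begin{equation}\label{triangle}
\sqrt{r^2+w^2}\le p\le r+w .
\end{equation}
In particular $m\ge1$.

\step{Monotonicity of $X$} The smallest eigenvalue of $S/m$ is even in $z$, and it tends to $0$ on the axis, at the origin and at infinity. Suppose that its infimum is $-l<0$. It is then attained at a point with $r>0$. Put $k=1+l$. Let $(c,s)$ and $(-s,c)$ be unit eigenvectors of $S$ at that point, with eigenvalues $km$ and $-lm$. Indices $1,2$ denote derivatives in these two fixed directions. Set
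\[
\alpha=cp+sq,\quad\beta=cq-sp,\quad t=\tfrac12(\alpha_2+\beta_1),\quad j=\frac{h\kappa}{2r},\quad J=rj .
\]
By \eqref{CR}, we have everywhere
\[
\alpha_1+\beta_2=m,\qquad\beta_1-\alpha_2=2j,\qquad(h_1,h_2)=\sigma^2(-\beta,\alpha)/r .
\]
The matrix $S+lmI$ is positive semidefinite, and at our point it equals $\operatorname{diag}((k+l)m,0)$. Its determinant has a minimum there. So at that point $t=0$, $\nabla(\beta_2+lm)=0$, and
\begin{equation}\label{second}
\mathcal R:=\Delta_2(\beta_2+lm)-\frac{2|\nabla t|^2}{(k+l)m}\ge0 .
\end{equation}

We compute $\mathcal R$. At the point, $\alpha_1=km$, $\beta_2=-lm$ and $\beta_1=-\alpha_2=j$. Moreover $\alpha_{12}=km_2$, $\beta_{12}=-lm_1$, $t_1=km_2+j_1$ and $t_2=-lm_1-j_2$. Differentiating $rm=c\alpha-s\beta$ and $2rj=h\kappa$ once gives
\begin{align*}
r^2m_1&=clp-sJ,& r^2j_1&=h(r^2c-k\alpha p)-\tfrac12\beta\kappa-cJ,\\
r^2m_2&=skp-cJ,& r^2j_2&=h(l\beta p-r^2s)+\tfrac12\alpha\kappa+sJ .
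\end{align*}
Differentiating them again and using $\Delta_2\beta_2=m_{22}+2j_{12}$, we find
\begin{align*}
r\Delta_2(\beta_2+lm)&=2st_1+2ct_2-2lsj_1-2kcj_2+(h\kappa)_{12},\\
r^2(h\kappa)_{12}&=\sigma^2\big[\kappa(lp-s\beta)+2r^2(c\alpha+s\beta)-2p(k\alpha^2+l\beta^2)\big]\\
&\quad+2h\big[(k+l)pJ-r^2cs-k\alpha r^2m_2+l\beta r^2m_1\big].
\end{align*}
Substituting, and using $\sigma^2+h^2=1$ and $\kappa=1+r^2-\alpha^2-\beta^2$, we arrive at the identity
\[
-\frac{r^3}2\mathcal R=\frac{(r^2t_1-skp)^2+(r^2t_2-clp)^2}{(k+l)p}+\frac{2klp}{k+l}(hq-\kappa)+\sigma^2\big[lp(1+r^2)+\mathcal B\big],
\]
where
\[
\mathcal B=pw^2c^2+q(p^2+w^2-r^2)\,cs+p(q^2+r^2)s^2 .
\]
By \eqref{triangle}, $0\le p^2+w^2-r^2\le2pw$. Hence $\mathcal B\ge p(w|c|-|qs|)^2\ge0$. Also $hq\ge0\ge\kappa$. So $\mathcal R<0$, which contradicts \eqref{second}. This proves $S\ge0$.

Finally, on $\{z=0\}$ we have $S=\operatorname{diag}(p_r,q_z)$, which is positive definite for large $r$. Since $\det S$ is real analytic on $\{r>0\}$, it is positive almost everywhere.
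\end{proof}

\section{Uniqueness of the Boojum}\label{sec:unique}

We now regard $X=pe_r+qe_z$ as a vector field on $\R^3_+$. It is smooth away from the origin and tangent to the boundary, and $\div X=2m$. Let $A=mI-S$. Since $\operatorname{tr}S=m$, this matrix has the same eigenvalues as $S$. We let $A$ act on the $(r,z)$ components of a gradient and write $A[\nabla\psi]=A\nabla\psi\cdot\nabla\psi$, summed over the components of $\psi$.

\begin{lemma}\label{lem:pohozaev}
Let $n=(u,n_3)$ be a local minimizer with $n_3=0$ on $\{z=0\}$, and put
\[
\mathcal Q=\sigma^2A[\nabla(u/\sigma)]+h^2A[\nabla(n_3/h)]\ge0 .
\]
For every axially symmetric Lipschitz function $\chi$ with compact support in $\overline{\R^3_+}\setminus\{0\}$,
\begin{equation}\label{poho}
2\int\chi\mathcal Q=\int2(X\cdot\nabla n)\cdot(\nabla\chi\cdot\nabla n)-\big(e(n)-e(n^*)\big)X\cdot\nabla\chi+2\,\frac{n_3^2-h^2}h\,A\nabla\zeta\cdot\nabla\chi .
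\end{equation}
\end{lemma}

\begin{proof}
Vary the domain along $\chi X$. The angular entry of $\nabla X$ is $p/r=m$, so the angular derivatives of $n$ cancel. We get
\begin{equation}\label{inner}
2\int\chi\big(A[\nabla n]+m|u|^2\big)=\int2(X\cdot\nabla n)\cdot(\nabla\chi\cdot\nabla n)-e(n)X\cdot\nabla\chi .
\end{equation}
Let $\Lambda=A[\nabla\varphi]+m\sigma^2$. From $X\cdot\nabla\varphi=0$ we obtain $\div(e(n^*)X)=2\Lambda$. Using also $\Delta(X\cdot\nabla\varphi)=0$ and \eqref{phi},
\[
\div(A\nabla\varphi)=m\Delta\varphi+\tfrac12X\cdot\nabla\Delta\varphi=m\sigma h .
\]
Hence $\div(A\nabla\sigma)=(m-\Lambda)\sigma$ and $\div(A\nabla h)=-\Lambda h$. Dividing $u$ by $\sigma$ and $n_3$ by $h$, and using $|n|=1$, we find
\[
A[\nabla n]+m|u|^2=\mathcal Q+\Lambda+\div\Big(\frac{n_3^2-h^2}h\,A\nabla\zeta\Big).
\]
Insert this in \eqref{inner} and integrate by parts. The axis contributes nothing. Indeed $A\nabla\zeta$ is bounded near it, because $A_{rr}=q_z=O(r^2)$ and $A_{rz}=O(r)$. The plane $\{z=0\}$ contributes nothing by Hardy's inequality for $n_3$.
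\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
In \eqref{poho} we take the product of $(1-\ln_+r/\ln R)_+$, a cut-off at height $T$, and a radial cut-off that vanishes on $B_s$ and equals $1$ outside $B_{2s}$. The terms from the second factor vanish as $T\to\infty$, by \eqref{decay}.

The terms from the third factor are invariant under rescaling by $s$. Along a subsequence $s\to0$, the maps $n(s\,\cdot)$ converge strongly to a tangent map. By (T) it is homogeneous and has the same energy density $2/\rho^2$ as the limit of $n^*(s\,\cdot)$. Moreover $X$ becomes radial, and the rescaled field $A\nabla\zeta$ tends boundedly to $0$. With Hardy's inequality, these terms vanish too. We are left with
\begin{multline}\label{limit}
2\ln R\int\Big(1-\frac{\ln_+r}{\ln R}\Big)_+\mathcal Q=\int_{\{1<r<R\}}m\big(e(n)-e(n^*)\big)-2m|\partial_rn|^2\\
-\frac{2q}r\,\partial_zn\cdot\partial_rn-\frac2r\,\frac{n_3^2-h^2}h\,(A\nabla\zeta)_r .
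\end{multline}
We show that the right side is at most $o(\ln R)$.

Let $\fx(y)$ be the excess \eqref{bogo} of $n$, which is integrable by \eqref{growth}. By \eqref{bogo} for $n$ and $n^*$, and since $\int_0^\infty\sigma^2dz\to1$ as $r\to\infty$,
\[
\int_{\{1<r<R\}}e(n)-e(n^*)\le2\pi\ln R+C-\int_{\{1<r<R\}}\frac{\sigma^2}{r^2}=o(\ln R).
\]
On each vertical line, $n$ is within $C\sqrt\fx$ of a profile $\gamma_b$ with $b_3=0$ in the $H^1$ norm, by Lemma~\ref{lem:stab}. By Proposition~\ref{prop:X}, $n^*$ is within $C/r$ of another such profile. All these profiles have the same energy density and the same third component. Using also the second bound of Lemma~\ref{lem:stab} and Hardy's inequality, we get
\[
\int_0^\infty|e(n)-e(n^*)|+\frac{|n_3^2-h^2|}h\,dz\le C\mathsf d,\qquad\mathsf d:=\sqrt\fx+\fx+\frac1r+\int_0^\infty|\nabla_yn|^2dz .
\]
By \eqref{growth}, $\int_{\{1<r<R\}}\mathsf d/r\,dy\le C\ln R+C$. By Proposition~\ref{prop:X}, $r(m-1)$ and $(A\nabla\zeta)_r$ tend to zero as $r\to\infty$, uniformly in $z$. So the last term in \eqref{limit} is $o(\ln R)$, and so is the error made by replacing $m$ with $1$ in the first term.

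The two middle terms add up to at most $q^2|\partial_zn|^2/r^2$. Since $0\le q\le1$, and $q\to0$ as $r\to\infty$ for bounded $z$, we have $\int_0^\infty q^2|\partial_zn|^2dz\le C\fx+o(1)$. Their contribution is therefore at most $o(\ln R)$ as well.

Letting $R\to\infty$ gives $\mathcal Q=0$. As $A$ is positive definite almost everywhere, $u=\sigma\,\hat u(\theta)$ and $n_3=h\,\hat h(\theta)$. The constraint $\sigma^2|\hat u|^2+(1-\sigma^2)\hat h^2=1$ holds for all $\sigma\in(0,1)$, so $|\hat u|=|\hat h|=1$. By \eqref{decay}, $\hat h=1$. The tangent map at the origin is then $(r\hat u(\theta),z)/\rho$, and (T) gives $\hat u=Re^{i\theta}$ with $R\in O(2)$.
\end{proof}

\section{Number and Location of the Boojums}\label{sec:count}

We now assume the hypotheses of Theorem~\ref{thm:count}, so $\e\le C\la$. We work in the collar $\{0<z<T\}$ of $\M_\la$, where $T=r_0/\la$ for a small $r_0$. Its volume element $J\,dz\,d\mathcal H^2$ satisfies $J|_{z=0}=1$, $J\ge\frac14$ and $|\partial_zJ|\le C\la$.

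Near $\omega_j/\la$, the surface is a graph over a horizontal disc $D_{R_1}=\{r<R_1\}$ with $R_1=c/\la$. There $\tau$ is comparable to $\la r$. Let $w\in\S^1$ be the direction of the horizontal part of $v$, which is the direction of the gradient of the height. Then $|\nabla^iw|\le Cr^{-i}$ for $i=1,2$, and $w$ has degree $\operatorname{sgn}K(\omega_j)$. Put
\[
\ell=\la^{-1/3},\qquad I_j=2\pi\ln\ell+\int_{\{\ell<r<R_1\}}|\nabla w|^2\le C|\ln\la| .
\]

We may assume that $\delta$ is small. By \eqref{gap}, $\Z_\delta$ is covered by disjoint balls and half balls of radius $O(\e)$, which we call \emph{cores}. Removing them does not change the fundamental group of the collar. So, by Lemma~\ref{lem:clear}(iii), outside the cores we can write $\Pi Q=[n]$ with $n_3\ge\frac12$ for $z\ge H$. We set $n=0$ in the cores. Define $\fx$ by \eqref{bogo}, with the integral taken over $(0,T)$, on normal segments that miss the cores. On the others put $\fx=0$. Let $d_\N=\dist(Q,\N)$.

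\begin{lemma}\label{lem:global}
There is a weight $t\ge\max\{c,1-C(d_\N+\la z+\la r)\}$ such that, with the gradient term integrated outside the cores,
\[
\frac1{16}\int_{\M_\la}\fx+\sum_j\int_{D_{R_1}}\int_0^Tt\,|\nabla_yn|^2\le\sum_jI_j+C .
\]
\end{lemma}

\begin{proof}
Let $F_0=\int_{\M_\la}\int_0^T2\partial_z\gamma_{v,3}\,J$. This is the energy of the profiles $\gamma_v$ without their tangential derivatives.

\step{Upper bound} We use the competitor $[\gamma_{b}(z)]$, cut off to $Q_\infty$ for $z\ge T/2$, where $b$ is the following unit tangent field. Outside the discs $D_{2\ell}$ we take $b=v$. Inside, the horizontal part of $b$ has direction $e^{i\psi}$, where $e^{i\psi}=e^{\pm i\theta}$ on $D_\ell$, $e^{i\psi}=w$ on $\partial D_{2\ell}$, and $|\nabla\psi|\le C/r$. Over $D_1$ we multiply the stereographic coordinate $u/(1+n_3)$ by $\min\{1,r/\min\{z,1\}\}$. This keeps the boundary values and makes the energy over $D_1$ bounded.

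Since $|b_3|\le\tau$, the normal part of the energy exceeds $F_0$ by at most $C+C\sum_j\int_{D_{2\ell}}\tau\le C$. Over $D_{R_1}\setminus D_1$, the tangential part is $(1+O(\la r))|\nabla\psi|^2+O(\la^2)$ per unit area, where $e^{i\psi}=w$ for $r\ge2\ell$. Away from these discs it is $O(\la^2)$. Hence
\[
F(Q)\le F_0+\sum_jI_j+C .
\]

\step{Lower bound} Outside the cores, let $t_0=1-Cd_\N\ge\frac34$. For every directional derivative, $\frac12|\partial Q|^2\ge t_0|\partial n|^2$. Also $G(Q)\ge|u|^2-Cd_\N|u|-Cd_\N^2$. By Young's inequality,
\[
\e^{-2}f(Q)+G(Q)\ge t_0^{-1}|u|^2-C\e^2|u|^2 .
\]
Moreover $t_0|\partial_zn|^2+t_0^{-1}|u|^2=2\partial_zn_3+t_0|\partial_zn-t_0^{-1}V(n)|^2$. So the energy density is at least
\[
t_0|\nabla_{\rm tan}n|^2+2\partial_zn_3+\tfrac12|\partial_zn-V(n)|^2-C(d_\N^2+\e^2|u|^2).
\]
The last term has integral at most $C\e^2F(Q)\le C\e^2\la^{-2}\le C$.

On a normal segment that misses the cores, integration by parts and Lemmas~\ref{lem:clear}(iii) and~\ref{lem:stab} give
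\[
\int_0^T2\partial_z(n_3-\gamma_{v,3})\,J\ge\tau|n(0)-v|^2-C\la(\sqrt\fx+\fx)-C\la^2 .
\]
Thus the normal energy of the segment exceeds that of $\gamma_v$ by at least $\fx/16-C\la^2$. The remaining segments lie over a set of area at most $C\e^2\la^{-2}\le C$. On them we keep only the tangential term, which loses a bounded amount in total. Comparison with the upper bound proves the lemma. The weight $t$ is $t_0$ times the metric factors.
\end{proof}

Near each $\omega_j$ we now pass to two dimensions. With averages taken over $D_1(y)$, define
\[
U(y)=\fint\int_0^Tu\sech z\,dz,\qquad\ft(y)=\e^2+\fint\int_0^Tt|\nabla_yn|^2dz,\qquad\fy(y)=\e^2+\fint\fx .
\]
Let $W$ be defined like $U$, with $\gamma_v$ in place of $n$. The map $U$ is uniformly Lipschitz, and $\ft\le C$. Decreasing $R_1$ by one, which changes $I_j$ by a bounded amount, Lemma~\ref{lem:global} gives
\begin{equation}\label{budget}
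\sum_j\int_{D_{R_1}}\Big(\ft+\frac{\fy}{16}\Big)\le\sum_jI_j+C .
\end{equation}
We have the three estimates
\begin{equation}\label{U}
\begin{gathered}
|\nabla U|^2\le(1+C\la(1+r))\,\ft,\qquad1-|U|\le C\big(\ft+\sqrt\fy+\la(1+r)\big),\\
\tau|U-W|^2\le C\fy\quad(r\ge3).
\end{gathered}
\end{equation}
The first follows from the Cauchy-Schwarz inequality, using $\int_0^\infty\sech^2z\,dz=1$ and $\fint\int d_\N\sech^2z\le C\e$. The jumps of $u$ across the cores add only $C\e^2$ to $|\nabla U|$. For the second, Lemma~\ref{lem:stab} shows that $\int u\sech z\,dz$ has modulus $1+O(\sqrt\fx+\tau)$ on segments that miss the cores. By the Poincar\'e inequality, its variance on $D_1(y)$ is at most $C\ft$. The third is Lemma~\ref{lem:stab} with $b=v$.

For $r\ge3$ we also have $|W-w|\le C(\la r+1/r)$, $|\nabla^iW|\le Cr^{-i}$ for $i=1,2$, and $|\nabla W|^2=|\nabla w|^2+O(\la/r+r^{-3})$.

\begin{lemma}\label{lem:vortex}
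For each $j$ we have $\int_{D_{R_1}}\fy\le C$. The map $U$ has degree $\operatorname{sgn}K(\omega_j)$ on a circle centred at $0$ of radius comparable to $\la^{-1/2}$. There is a point $a$ with $|a|\le C\ell$ such that, for $1\le R\le\ell$,
\[
\int_{D_R(a)}\ft\le2\pi\ln R+C,\qquad\int_{D_R(b)\cap D_{R_1}}\ft\le C\quad\text{if }|b-a|\ge2R .
\]
\end{lemma}

\begin{proof}
Put $Y=\int_{D_{R_1}}\fy$ and $\rho_1=\la^{-1/2}$.

\step{The outer region} Let $\mathcal B$ be the union of $D_\ell$ and of discs whose radii add up to at most $2\ell$. We claim that
\begin{equation}\label{outer}
\int_{D_{R_1}\setminus\mathcal B}\ft\ge I_j-2\pi\ln\ell-C-C\sqrt Y .
\end{equation}
Outside $D_\ell$ we have $\ft\ge\beta|\nabla U|^2$, where $\beta=(1-C\la r)_+$ is supported in $D_{R_1}$. We use $|\nabla U|^2\ge|\nabla W|^2+2\nabla W\cdot\nabla(U-W)$ and integrate the last term by parts. The first term gives $I_j-2\pi\ln\ell-C$. The boundary terms are bounded, because $\partial\mathcal B$ has length at most $C\ell$ and $|\nabla W|\le C/\ell$. By \eqref{U}, the interior term is at most
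\[
C\int_{\{r>\ell\}}\frac{|U-W|}{r^2}\le C\sqrt Y\Big(\int_{\{r>\ell\}}\frac1{\la r^5}\Big)^{1/2}\le C\sqrt Y .
\]

\step{Circles} Consider a circle of radius $s\in[1,\ell]$ in $D_{2\rho_1}$, on which $|U|\ge\frac12$ and $U$ has nonzero degree. By \eqref{U},
\[
2\pi\le\oint\frac{|\nabla U|}{|U|}\le\oint\sqrt\ft\,\Big(1+C\ft+C\sqrt\fy+\frac Cs\Big).
\]
Put $\mathfrak e=\ft+\fy/32$. The Cauchy-Schwarz inequality gives both $\oint\mathfrak e\ge c/s$ and $\oint\mathfrak e\ge2\pi/s-C/s^2$. Hence, for a large constant $s_0$,
\begin{equation}\label{circle}
\oint\mathfrak e\ge\frac{2\pi}{s+s_0}=\Upsilon'(s),\qquad\Upsilon(s):=2\pi\ln(1+s/s_0).
\end{equation}

\step{Growth of discs} Call $y\in D_{2\rho_1}$ \emph{bad} if $|U(y)|<\frac12$. Since $U$ is Lipschitz, \eqref{U} gives $\int_{D_1(y)}\mathfrak e\ge c$ at bad points. So by \eqref{budget}, the bad points are covered by at most $C|\ln\la|$ discs of radius $3$ whose concentric unit discs are disjoint and each carry this much energy.

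By averaging, there is a circle centred at $0$ with radius in $(\rho_1,2\rho_1-5\ell)$ that stays at distance more than $5\ell$ from these discs, and on which
\[
\oint|\nabla U|^2\le C|\ln\la|/\rho_1,\qquad\oint|U-W|^2\le C|\ln\la| .
\]
On this circle $U-W$ is uniformly small, so $U$ has degree $\operatorname{sgn}K(\omega_j)$.

Let $m$ be the number of discs inside the circle. We follow \cite{Jer,San}. Whenever two discs meet, replace them by a disc that contains both and whose radius is the sum of their radii. When the discs are disjoint, one of them has nonzero degree, and we let that one grow. We stop when the radii add up to $\ell$.

If $s_0$ is large, each initial disc carries energy at least $\Upsilon(3)+c$ in its unit disc. The function $\Upsilon$ is subadditive. So, by \eqref{circle}, the final discs carry energy at least $\Upsilon(\ell)+cm$. Adding \eqref{outer}, we get
\[
\int_{D_{R_1}}\mathfrak e\ge I_j+cm-C-C\sqrt Y .
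\]
Sum over $j$ and compare with \eqref{budget}. For each $j$ this gives
\begin{equation}\label{bounded}
Y\le C,\qquad m\le C,\qquad\int_{D_{R_1}}\ft\le I_j+C .
\end{equation}

\step{The point $a$} Merge the $m$ initial discs into disjoint discs of bounded radius. If the centres of a family of at least two discs have diameter $\Delta$, the family splits into two subfamilies whose centres are at distance at least $\Delta/m$. Keep a subfamily with nonzero total degree and repeat, until one disc is left. Let $a$ be its centre.

Let $\mathcal I$ be the set of $s\in(1,\ell)$ such that $\partial D_s(a)$ contains no bad point and has nonzero degree. By construction, the complement of $\mathcal I$ in $(1,\ell)$ has bounded measure with respect to $ds/s$. Integrate \eqref{circle} over $\mathcal I\cap(R,\ell)$, and add \eqref{outer} with $\mathcal B=D_\ell\cup D_\ell(a)$. The integral of $\ft$ outside $D_R(a)$ is then at least $I_j-2\pi\ln R-C$. With \eqref{bounded} this proves the first estimate.

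For the second, omit from $\mathcal I$ the radii within $R$ of $|b-a|$, which have measure at most $\ln3$, and add $D_R(b)$ to $\mathcal B$.

In the same way, $\ft$ has bounded integral on the annulus $D_\ell(a)\setminus D_{\ell/C_1}(a)$, where $C_1$ is so large that $\mathcal I\cap(\ell/C_1,\ell)$ has measure at least $1$. Suppose that $|a|\ge2\ell$. By \eqref{U} and \eqref{bounded}, for some radius in this set we have $\oint|\nabla(U-W)|^2\le C/\ell$ and $\oint|U-W|^2\le C/(\ell\la|a|)$. Hence $|U-W|^2\le C(\ell/|a|)^{1/2}$ on that circle. There $W$ has degree zero and $U$ does not. So $|a|\le C\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
It is enough to argue along subsequences. By Theorem~\ref{thm:lines}, we only need to study the limits $n$ of Lemma~\ref{lem:compact}, at scale $1$, around boundary points that converge to $\omega_j$ in the original variables. They satisfy \eqref{decay} and have $n_3=0$ on $\{z=0\}$. The liftings used in this section converge to $n$, and the bounds of Lemma~\ref{lem:vortex} pass to the limit. In particular $\int\fx<\infty$.

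We note first that a local minimizer with $\fx\equiv0$ equals $\gamma_b(z)$ for a constant $b$. Indeed, $n_3=\tanh z$, and the equation $-\Delta n_3=e(n)n_3$ forces $\nabla_yn=0$.

\step{Points far from $a$} Suppose that the distance from the base point to $a$ tends to infinity. Then $\int|\nabla_yn|^2<\infty$ by Lemma~\ref{lem:vortex}. The domain variation $\chi(r)y$ and \eqref{bogo} give
\[
2\int_{\R^2}\chi\,\fx=\int_{\R^2}r\chi'\Big(\int_0^\infty2|\partial_rn|^2-|\nabla_yn|^2\,dz-\fx\Big).
\]
Take for $\chi$ a cut-off at radius $R$ and let $R\to\infty$. We get $\fx\equiv0$, so $n=\gamma_b$ is smooth and the limit of $|U|$ is $1$. Therefore all defects near $\omega_j$, and all bad points, stay within a bounded distance of $a$.

\step{The limit at $a$} This limit satisfies \eqref{growth}, and the limit of $U$ has degree $\operatorname{sgn}K(\omega_j)$ on all large circles. Horizontal translates of $n$ going to infinity converge to minimizers with $\fx\equiv0$, that is, to profiles $\gamma_b$. By (R) the convergence is locally uniform. So the trace of $n$ is continuous far away, and its difference from the limit of $U$ tends to zero. The trace therefore has nonzero degree on large circles, and $n$ has a singular point on the boundary.

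By Theorem~\ref{thm:unique}, $n$ is a translate of $R_jn^*$ with $R_j\in O(2)$, and $\det R_j=\operatorname{sgn}K(\omega_j)$. This map has exactly one singular point. The cores are separated and can only accumulate at that point, so there is at most one core near $\omega_j$. By \eqref{gap}, it lies within $C\e$ of the boundary. Let $a_j/\la$ be the boundary point nearest to its centre. If there is no core, take any boundary point that converges to the singular point. Since $\la\ell=\la^{2/3}$, we have $|a_j-\omega_j|\le C\eta^{2/3}$, and the theorem is proved.
\end{proof}

\end{document}
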